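# Classification of Integrable Spin-1/2 Hamiltonians into Baxter Type and Free-Fermion Type

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine which Hermitian two-body spin-1/2 Hamiltonians have a higher local conserved charge, in two settings. The first allows lattices $\mathbb Z^d$ of any dimension, interactions of any finite range, and arbitrary position-dependent couplings of rank at least two. A higher charge then exists only for a single nearest-neighbour chain which, up to rotations of the spins, is a homogeneous Baxter chain or a free-fermion chain. The second covers all translation-invariant nearest-neighbour chains, with no condition on rank or symmetry. Each such chain with a higher charge comes from an eight-vertex solution of the colored Yang-Baxter equation, and the three-site test of Grabowski and Mathieu is exact.

## §0. Introduction

The Yang-Baxter equation [1, 2] is the main source of solvable quantum spin chains. A regular solution produces a nearest-neighbour Hamiltonian together with an infinite sequence of local conserved charges. For spin 1/2 the classical examples are the XYZ chain [2] and the free-fermion chains [3, 4].

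The colored equation, in which each line also carries a color parameter, has free-fermion solutions found in Refs. 5 and 6. In Ref. 7 Wang showed that all its non-trivial eight-vertex solutions are of Baxter type or of Free-Fermion type, and related the two types to spin-chain Hamiltonians. Lists of all regular $4\times4$ solutions were given later [8]. Such lists do not say whether other Hamiltonians are integrable for some other reason. Grabowski and Mathieu [9] conjectured that a translation-invariant nearest-neighbour chain is integrable exactly when it has a three-site charge. It is now known that conservation of the energy current implies infinitely many charges [10] and an $R$-matrix [11], but this is only a sufficient condition.

The absence of charges was proved by Shiraishi for the XYZ chain in a field [12] and by Chiba for the mixed-field Ising chain [13]. Yamaguchi, Chiba and Shiraishi [14] classified the translation-invariant nearest-neighbour chains whose coupling matrix is symmetric. Shiraishi [15] treated symmetric next-nearest-neighbour couplings, and Shiraishi and Tasaki [16] the XY and XYZ models on hypercubic lattices. Hokkyo [17] gave a general test and applied it to several models, among them the XXZ chain in a non-uniform field and the XYZ model on the triangular lattice. These works are the closest to the present one.

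Our purpose is to prove that Wang's two types account for the integrable Hamiltonians themselves.

* **Theorem 3.1** concerns a class of graphs that contains $\mathbb Z^d$ with any finite set of bond vectors, ladders and the honeycomb lattice. The fields are arbitrary, and each bond carries an arbitrary real coupling matrix of rank at least two. A higher charge exists if and only if the graph is a single line and the chain is of Baxter or Free-Fermion type.
* **Theorem 4.3** classifies the whole twelve-parameter family of translation-invariant nearest-neighbour chains. It proves the conjecture of Ref. 9 for spin 1/2.
* **Theorem 5.1** gives a solution of the colored Yang-Baxter equation for each integrable chain of that family.

We treat only Hermitian Hamiltonians and charges of finite range.

The strategy of examining the longest and then the next-longest terms of a commutator is due to Shiraishi [12]. Proposition 2.2 is a form of Theorem 2 of Ref. 17, and strings with a side branch were used in Refs. 15 and 16. Here all terms are extended to one long matrix product. This turns the conservation law into explicit equations for the couplings, without assuming homogeneity or uniqueness of the longest terms. For bonds of rank one we introduce a modified notion of length.

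Section one fixes the notation. Section two derives the equations for the leading coefficients of a charge, and section three solves them. Section four deals with bonds of rank one, and section five returns to the Yang-Baxter equation.

## §1. Two-body Hamiltonians, their symmetries and local charges

The spins sit on the sites of a connected graph in which each site has finitely many neighbours. The edges are called bonds. Write $X,Y,Z$ for $\sigma^1,\sigma^2,\sigma^3$, and $\sigma(a)=\sum a_i\sigma^i$. The Hamiltonian is
$$H=\sum_{\text{bonds }\{x,y\}}\ \sum_{i,j=1}^3J_{xy}^{ij}\,\sigma^i_x\sigma^j_y+\sum_x\sigma_x(b_x),\tag{1.1}$$
where $b_x\in\mathbb R^3$ and $J_{xy}=J_{yx}^T$ is a real non-zero matrix. The rank of a bond is the rank of $J_{xy}$.

An operator has *support* $S$ if it is a linear combination of products $\prod_{x\in S}\sigma_x(a_x)$. We identify such a product with the multilinear form $\prod_{x\in S}a_x\cdot p_x$ in vectors $p_x\in\mathbb R^3$. Put $\mathcal L=\frac1{2i}[H,\,\cdot\,]$.

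**Definition 1.1.** A *charge* is a formal sum $Q=\sum_SQ_S$ with $\mathcal LQ=0$, where $Q_S$ has support $S$ and the sets $S$ have bounded diameter. It is *higher* if $Q_S\ne0$ for some $S$ that has at least two sites and is not a bond.

On a chain, higher means of range at least three. No periodicity or boundedness of the coefficients is required. Since $\mathcal L$ is real, we may take the forms $Q_S$ real.

The identity $\sigma(a)\sigma(a')=a\cdot a'+i\sigma(a\times a')$ shows that $\mathcal L$ acts on a form $A$ with support $S$ in three ways.

* *Field.* The field at $x\in S$ substitutes $p_x\to p_x\times b_x$.
* *Creation.* A bond with $x\in S$, $y\notin S$ creates $y$ by substituting $p_x\to p_x\times J_{xy}p_y$.
* *Deletion.* A bond with $x,y\in S$ gives two terms. One deletes $y$ and equals $\sum_iA(p_x\times J_{xy}e_i,\,e_i)$, the two arguments shown being those at $x$ and $y$. The other deletes $x$ in the same way.

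The existence of a higher charge is unaffected by the following transformations.

**(A) Rotations.** $J_{xy}\to O_x^TJ_{xy}O_y$ and $b_x\to O_x^Tb_x$, with $O_x\in SO(3)$.

**(B) Scaling** of $H$ by a non-zero real number.

**(C) Reflection** of a chain.

**Definition 1.2.** The graph is *ruled* if there are a bijection $T$ of its sites, a real height function $\ell$ and a number $0<\theta\le1$ with the following properties. Each pair $\{x,Tx\}$ is a bond, called longitudinal, and $\ell(Tx)=\ell(x)+1$. Every other bond is called transversal and satisfies $|\ell(x)-\ell(y)|\le1-\theta$. The orbits of $T$ are called *lines*, and a *segment* is a set of consecutive sites of a line.

For example, join the sites of $\mathbb Z^d$ by any finite symmetric generating set of vectors. Choose a linear form $\ell$ whose maximum on this set is $1$ and is attained at only one vector, and let $T$ be translation by that vector. The graph is then ruled. Ladders are ruled by their legs, and the honeycomb lattice by zigzag lines.

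Label the sites of a line by $\mathbb Z$. Put $J_n=J_{n,n+1}$, $E(p)q=p\times q$ and $E_n=E(p_n)$. Define $\rho$, acting at the last site of a form on the line, and $\lambda$, acting at its first site, by
$$\rho:\ p_n\to E_nJ_np_{n+1},\qquad \lambda:\ p_n^T\to p_{n-1}^TJ_{n-1}E_n.\tag{1.2}$$
Creation to the right is $\rho$, and creation to the left is $-\lambda$. If $J$ has rank at least two, the vectors $p\times Jq$ span $\mathbb R^3$. Hence $\rho$ and $\lambda$ are injective for such bonds. They commute when the first and last sites are distinct.

For a form $A$ with distinct first and last sites, let $\widehat A$ be its extension by powers of $\lambda$ and $\rho$ to a fixed long interval. Then $\widehat{\rho A}=\widehat{\lambda A}=\widehat A$. We shall repeatedly use the telescoping rule
$$\rho r_n-\lambda r_{n+1}+f_n=0\quad(n_1\le n\le n_2)\quad\Longrightarrow\quad\sum_{n=n_1}^{n_2}\widehat f_n=\widehat r_{n_2+1}-\widehat r_{n_1}.\tag{1.3}$$

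## §2. The leading coefficients of a charge and their equations

In this section and the next, the graph is ruled, all bonds have rank at least two, and $Q$ is a higher charge. A set $S$ *occurs* if $Q_S\neq0$. Its *width* is $\max_S\ell-\min_S\ell$.

**Proposition 2.1.** There is an integer $k\ge3$ such that the largest width of an occurring set is $k-1$, and every occurring set of this width is a segment of $k$ sites.

**Proof.** Let $w$ be the supremum of the widths. Let $S$ occur with width greater than $w-\theta$. Choose a highest site $x$ of $S$ and put $S^+=S\cup\{Tx\}$.

The width of $S^+$ exceeds $w$. So $(\mathcal LQ)_{S^+}$ arises only by creating a site $z$ from an occurring set $S^+\setminus\{z\}$. Removing $z$ must lower the width by more than $1-\theta$. Thus $z$ is the highest or the lowest site, and only a longitudinal bond can join it to the others.

The choice $z=Tx$ contributes $\rho Q_S\ne0$, which has to be cancelled. Hence the lowest site $z$ satisfies $Tz\in S^+$, and $S^+\setminus\{z\}$ occurs. Its width is at least that of $S$, so we can repeat the step with $Tx$ as highest site.

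As widths are bounded, each $z\in S$ is eventually removed, and at that moment $Tz\in S\cup\{Tx,T^2x,\dots\}$. Therefore $Tz\in S$ for every $z\in S$ other than $x$, and $S$ is a segment. It follows that $w$ is attained and is an integer $k-1$.

If $k=1$, only single sites occur. Let $k=2$, and suppose that $S$ occurs and is not a segment. Form $S^+$ as before. Neither $S^+$ nor any larger set occurs, and $x$ is the only site of $S$ bonded to $Tx$. So $\rho Q_S$ must be cancelled by creating some $z\in S$ from $S^+\setminus\{z\}$. This set has width at least one, so it equals $\{x,Tx\}$. Then $S=\{z,x\}$ is a bond. Thus $Q$ is not higher when $k\le2$. ∎

Fix a line $\Lambda$ containing an occurring segment of $k$ sites, and put $q_n=Q_{[n,n+k-1]}$. The component of $\mathcal LQ=0$ on $[n,n+k]$ is
$$\rho q_n=\lambda q_{n+1}.\tag{2.1}$$

**Proposition 2.2.** There are non-zero matrices $K_n$ with
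$$K_{n-1}E(p)J_n=J_{n-1}E(p)K_n\qquad\text{for all }p,\tag{2.2}$$
such that $q_n$ is obtained from
$$W_n=p_n^TJ_nE_{n+1}J_{n+1}\cdots E_{n+k-2}J_{n+k-2}\,p_{n+k-1}$$
by replacing any one factor $J_j$ with $K_j$.

**Proof.** In (2.1) the injective maps $\rho$ and $\lambda$ act on different tensor factors. So both sides equal $\lambda\rho q'_{n+1}$ for a form $q'_{n+1}$ on $[n+1,n+k-1]$. Then $q_n=\lambda q'_{n+1}=\rho q'_n$, which is (2.1) with $k-1$ in place of $k$. We descend to forms $p_n^TK_np_{n+1}$, for which (2.1) is (2.2). By injectivity, one $K_n$ vanishes only if all do. ∎

Call the site $n$ *planar* if the row space of $J_{n-1}$ and the column space of $J_n$ are the same plane $\Pi_n$.

**Proposition 2.3.** If some site is not planar, then $K_n=cJ_n$ for all $n$, with one constant $c\neq0$. At a planar site, $K_{n-1}=J_{n-1}\alpha$ and $K_n=\beta J_n$, where $\alpha,\beta$ are endomorphisms of $\Pi_n$, extended by zero on its normal.

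**Proof.** Let $V_-$ be the row space of $J_{n-1}$ and $V_+$ the column space of $J_n$. By (2.2) and injectivity, $K_{n-1}^T$ vanishes on $\ker J_{n-1}^T$ and $K_n$ vanishes on $\ker J_n$. So $K_{n-1}=J_{n-1}\alpha$ and $K_n=\beta J_n$, and (2.2) becomes
$$(\alpha^Tv)\times w=v\times\beta w\qquad(v\in V_-,\ w\in V_+).$$
Taking the scalar product with $v$ shows that $v\times\alpha^Tv$ is orthogonal to $V_+$. It is also orthogonal to $v$.

Suppose that $V_+=\mathbb R^3$ or $V_-\not\subset V_+$. Then $v\times\alpha^Tv=0$ for a dense set of $v$, so $\alpha^T$ is a scalar $c$ on $V_-$. The displayed equation gives $\beta=c$ on $V_+$. The case $V_+\not\subset V_-$ is symmetric. Now $K-cJ$ solves (2.2) and vanishes on one bond, so it vanishes on all.

If $V_-=V_+=\Pi_n$, then $v\times\alpha^Tv$ is normal to $\Pi_n$, so $\alpha^Tv\in\Pi_n$. Likewise $\beta w\in\Pi_n$. ∎

We next examine three further kinds of components of $\mathcal LQ$. In each case Proposition 2.1 excludes all contributions other than those listed. Let $C_n$ be the cofactor matrix of $J_n$, defined by $J_na\times J_na'=C_n(a\times a')$.

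**Proposition 2.4.** If $K=cJ$, then $C_{m-1}J_m=J_{m-1}C_m$ for all $m$.

**Proof.** Consider the support $[n,n+k-1]\setminus\{m\}$ for $m-k+2\le n\le m-1$. It is reached by deleting $m$ from $q_n$, which gives a form $f_n$, or by creating one of the two ends. So the hypothesis of (1.3) holds, with $r_n=Q_{[n,n+k-2]\setminus\{m\}}$ if $n<m<n+k-2$ and $r_n=0$ otherwise. Hence $\sum\widehat f_n=0$.

For any $J$ with cofactor matrix $C$,
$$\sum_iE(p\times Je_i)\,J\,E(e_i)=-E(p)C,\qquad\sum_i(p\times Je_i)^TJ\,E(e_i)=-2p^TC.\tag{2.3}$$
For the first identity use $E(p\times q)=qp^T-pq^T$ and $\sum_iJ^TJe_i\times e_i=0$. The left side then sends $w$ to $J(w\times J^Tp)=-p\times Cw$. The second follows from $\sum_ie_i\times(e_i\times w)=-2w$.

Thus deletion through the bond $\{m-1,m\}$ replaces $J_{m-1}E_mJ_m$ in $W_n$ by $-C_{m-1}J_m$, with a factor $2$ if $m-1$ is the first site. By transposition, deletion through $\{m,m+1\}$ replaces it by $J_{m-1}C_m$, with a factor $2$ if $m+1$ is the last site. Summing over the $k-2$ values of $n$, we find that $\sum\widehat f_n$ is the extension of
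$$(k-1)\,c\;p_{m-1}^T(J_{m-1}C_m-C_{m-1}J_m)\,p_{m+1}.$$
Since extension is injective, the matrix vanishes. ∎

Given vectors $b_m$ on $\Lambda$, put $B_m=E(b_m)$. Let $\varphi_m$ be the substitution $p_m\to p_m\times b_m$, taken to be zero on forms whose support omits $m$. It acts by
$$E_m\to[E_m,B_m]\ \text{(inner site)},\qquad p_m^T\to p_m^TB_m\ \text{(first site)},\qquad p_m\to-B_mp_m\ \text{(last site)}.\tag{2.4}$$

Suppose that a site $y\notin\Lambda$ is bonded to $\Lambda$, and label $\Lambda$ so that $\ell(0)\le\ell(y)<\ell(1)$. Only $0$ and $1$ can be bonded to $y$. For $m=0,1$ put $G_m=J_{my}$, with $G_m=0$ if there is no bond. Write $t=p_y$.

**Proposition 2.5.** Consider either of the following cases.

(i) The $b_m$ are the fields of $H$ on $\Lambda$, and $\Delta=0$.

(ii) The vector $t$ is fixed, $b_0=G_0t$, $b_1=G_1t$, all other $b_m$ vanish, and
$$\Delta=p_{-1}^T\,(K_{-1}E_0ME_1J_1-J_{-1}E_0ME_1K_1)\,p_2,\qquad M=G_0E(t)G_1^T.$$

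Then there are forms $r_n$ on $[n,n+k-2]$ such that, for all large $N$,
$$\sum_{n=-N}^N\sum_m\widehat{\varphi_mq_n}+\widehat\Delta=\widehat r_{N+1}-\widehat r_{-N}.\tag{2.5}$$

**Proof.** (i) The support $[n,n+k-1]$ is reached by a field acting on $q_n$ or by creating an end. Apply (1.3) with $r_n=Q_{[n,n+k-2]}$.

(ii) Put $r_n=Q_{[n,n+k-2]\cup\{y\}}$. By Proposition 2.1 it vanishes unless $2-k\le n\le1$. The support $[n,n+k-1]\cup\{y\}$ is reached by creating $y$ from $q_n$, which gives $\sum_m\varphi_mq_n$, or by creating an end of the segment.

Ends are created through longitudinal bonds, with two additional possibilities. The site $0$ can be created from $y$ in $r_1$, and the site $1$ can be created from $y$ in $r_{2-k}$. These extra terms enter the equations with $n=0$ and $n=2-k$.

The equations with $n=1$ and $n=1-k$ read $\rho r_1=-\varphi_1q_1$ and $\lambda r_{2-k}=\varphi_0q_{1-k}$. Hence
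$$r_1=\rho^{k-3}\big(t^TG_1^TE_1K_1p_2\big),\qquad r_{2-k}=\lambda^{k-3}\big(p_{-1}^TK_{-1}E_0G_0t\big).$$
The extra terms are obtained by substituting $t^T\to-p_0^TG_0E(t)$ in the first form and $t\to E(t)G_1^Tp_1$ in the second. Their extensions add up to $\widehat\Delta$, and (1.3) gives (2.5). ∎

To use (2.5), we assign values to the $p_n$ on a few consecutive sites so that the product $JEJ\cdots EJ$ over these sites is zero. For large $N$ both $\widehat r_{-N}$ and $\widehat r_{N+1}$ contain this product, so the right side of (2.5) disappears.

## §3. Hamiltonians with bonds of rank two or three

### 3.1 Baxter type

Suppose that some site of $\Lambda$ is not planar. Then $K=cJ$ and Proposition 2.4 applies.

If exactly one of $J_{m-1},J_m$ had rank two, the matrices $C_{m-1}J_m$ and $J_{m-1}C_m$ would have different ranks. So all the ranks are equal. Suppose they equal two. The columns of $C_{m-1}$ are orthogonal to those of $J_{m-1}$, so both matrices vanish. The rows of $C_{m-1}$ span the normal to the row space of $J_{m-1}$, so $C_{m-1}J_m=0$ says that $m$ is planar. This would hold for every $m$, against our assumption.

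Hence every $J_m$ is invertible. With $d_m=\det J_m$, Proposition 2.4 reads $d_{m-1}J_mJ_m^T=d_mJ_{m-1}^TJ_{m-1}$. Taking determinants gives
$$d_m=d_{m-1},\qquad J_mJ_m^T=J_{m-1}^TJ_{m-1}.\tag{3.1}$$
Write $J_0=O_0JO_1^T$, where $O_0,O_1\in SO(3)$ and $J=\mathrm{diag}(s_1,s_2,s_3)$ has entries of one sign. By (3.1) the matrix $O_2^T=J^{-1}O_1^TJ_1$ lies in $SO(3)$. Continuing in both directions, we use transformation A to make every $J_m$ equal to $J$.

Now take either case of Proposition 2.5. We have $\Delta=0$ because $K=cJ$. By (2.4), $\sum_m\varphi_mW_n$ is the sum over the bonds $j$ of $W_n$ with $J_j$ replaced by
$$\delta_j=B_jJ_j-J_jB_{j+1}.$$
Each bond lies in $k-1$ segments of $k$ sites.

Let $i,j,l$ be distinct indices, and set $(p_{m-1},p_m,p_{m+1})=(e_i,e_j,e_i)$. Since $E(e_i)JE(e_j)=s_le_je_i^T$, we have $E_{m-1}JE_mJE_{m+1}=0$. Only $\delta_{m-1}$ and $\delta_m$ survive in (2.5). By injectivity of the extension,
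$$E(e_i)\,\delta_{m-1}\,e_ie_j^T+e_je_i^T\,\delta_m\,E(e_i)=0.$$
The $(l,j)$ entry gives $\delta_{m-1}^{ji}=0$. The diagonal entries of $\delta_{m-1}$ vanish because $B_{m-1}$ and $B_m$ are antisymmetric. Thus
$$B_mJ_m=J_mB_{m+1}\qquad\text{for all }m.\tag{3.2}$$
In components, $B_m^{ij}s_j=s_iB_{m+1}^{ij}$ and $B_m^{ij}s_i=s_jB_{m+1}^{ij}$. As the $s_i$ have one sign, $B_m$ is independent of $m$ and commutes with $J$.

In case (ii) this forces $G_0=G_1=0$. So no outside site is bonded to $\Lambda$, and the graph is the line $\Lambda$. In case (i) it shows that, after a further global rotation,
$$H=\sum_n\big(s_1X_nX_{n+1}+s_2Y_nY_{n+1}+s_3Z_nZ_{n+1}+hZ_n\big),\qquad s_1s_2s_3\ne0,\quad h(s_1-s_2)=0.\tag{3.3}$$

### 3.2 Free-Fermion type

Suppose that every site of $\Lambda$ is planar. Rotate each $\Pi_n$ to the plane $\Pi=\mathrm{span}(e_1,e_2)$. Then $J_n$ and $K_n$ are $2\times2$ blocks, and $J_n$ is invertible on $\Pi$. We claim that in either case of Proposition 2.5
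$$b_m\text{ is parallel to }e_3,\ \text{provided that }\Delta\text{ vanishes for }p_m\in\Pi.\tag{3.4}$$

Take $p_m\in\Pi$. Then $E_m$ maps $\Pi$ into its normal, so it gives zero when placed between two of the matrices $J,K$. Only the terms with $\varphi_m$ survive in (2.5). The site $m$ is inner in $k-2$ segments, last in one and first in one. By (2.4),
$$(k-2)K_{m-1}[E_m,B_m]J_m-K_{m-1}B_mE_mJ_m+J_{m-1}E_mB_mK_m=0.\tag{3.5}$$
The $e_3$ component of $b_m$ does not contribute. If the component in $\Pi$ is non-zero, we rotate about $e_3$ and rescale so that it is $e_1$. Take $p_m=e_2$. On $\Pi$ we then have $E_mB_m=e_1e_2^T$ and $B_mE_m=e_2e_1^T$.

Write $K_{m-1}=J_{m-1}\alpha$ and $K_m=\beta J_m$. Equation (2.2) with $p=e_3$ gives
$$\beta=\begin{pmatrix}\alpha_{22}&-\alpha_{21}\\-\alpha_{12}&\alpha_{11}\end{pmatrix}.$$
After cancelling $J_{m-1}$ and $J_m$, equation (3.5) becomes
$$\begin{pmatrix}-k\,\alpha_{12}&(k-1)\alpha_{11}\\-(k-1)\alpha_{22}&(k-2)\alpha_{21}\end{pmatrix}=0.$$
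Since $k\ge3$, we get $\alpha=0$, which contradicts $K_{m-1}\ne0$. This proves (3.4).

Suppose now that a site $y\notin\Lambda$ is bonded to $\Lambda$. If $K=cJ$, or if one of $G_0,G_1$ is zero, then $\Delta=0$. By (3.4), $G_0$ and $G_1$ have rank at most one, which is excluded.

In the remaining case both bonds are present, so $\ell(0)<\ell(y)$. Consider the path
$$\gamma=(\dots,-2,-1,0,y,Ty,T^2y,\dots).$$
Any $k+1$ consecutive sites of $\gamma$ have width greater than $k-1$, and non-consecutive sites are not bonded. So the components of $Q$ on $k$ consecutive sites of $\gamma$ also satisfy (2.1). Propositions 2.2 and 2.3 therefore apply to $\gamma$, with the same $K_{-1}$, since $q_{1-k}$ determines it.

This $K_{-1}$ is not a multiple of $J_{-1}$. Hence $0$ is planar on $\gamma$, which means that $G_0$ has column space $\Pi$. Then $\Delta$ vanishes for $p_0\in\Pi$, and (3.4) contradicts the rank of $G_0$.

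So the graph is the line $\Lambda$. Case (i) of (3.4) gives
$$H=\sum_n\Big(\sum_{i,j=1}^2J_n^{ij}\sigma_n^i\sigma_{n+1}^j+h_nZ_n\Big).\tag{3.6}$$

Conversely, the chains (3.3) have charges of every range [2, 18]. The Jordan-Wigner transformation [3] turns (3.6) into a quadratic form in Majorana operators. Its matrix $A$ is antisymmetric and block tridiagonal, with invertible off-diagonal blocks. The quadratic forms with matrices $A^3,A^5,\dots$ are higher charges. We have proved the following.

**THEOREM 3.1.** Let the graph be ruled and let every bond of (1.1) have rank at least two. Then $H$ has a higher charge if and only if the graph is a single line and rotations of the individual spins bring $H$ to the Baxter form (3.3) or to the Free-Fermion form (3.6).

**Remark 1.** The ranks of transversal bonds were used only in §3.2. If all longitudinal bonds have rank three, the theorem holds for transversal bonds of any rank.

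**Remark 2.** Some condition on ranks is needed. The Hubbard chain is a ladder of two XX chains with $ZZ$ rungs, and it is integrable [19]. The chain with alternating Heisenberg and Ising bonds is also solvable [3].

**Remark 3.** On a ring or torus that is large compared with the diameter of the terms of $Q$, a charge lifts to a periodic charge on the infinite lattice. So the necessary conditions in Theorems 3.1 and 4.3 hold there too.

## §4. General translation-invariant chains

We now consider chains with $J_n=J\ne0$ and $b_n=b$. Charges still need not be translation invariant. It remains to treat $J=uv^T$ of rank one. The maps (1.2) are then not injective, and we restore injectivity by changing the definition of length.

### 4.1 The vectors $u$ and $v$ are not parallel

**Proposition 4.1.** If $w=u\times v\neq0$ and $b\times w\ne0$, there is no higher charge.

**Proof.** The vector $b$ does not lie in both $\mathrm{span}(u,w)$ and $\mathrm{span}(v,w)$. By transformations A and C we may assume $u=e_3$ and $v=(v_1,0,v_3)$, with $v_1b_1\neq0$. Then $w=v_1e_2$.

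Write $H=\sum H_n$ with $H_n=Z_n\sigma_{n+1}(v)+\sigma_{n+1}(b)$. Put $P_\pm=(1\pm Z)/2$ and $\sigma^\pm=(X\pm iY)/2$. The off-diagonal part of $H_n$ is
$$H_n'=\sum_{s=\pm}P_s\otimes(\kappa_s\sigma^++\bar\kappa_s\sigma^-),\qquad\kappa_\pm=b_1\pm v_1-ib_2 .$$
Note that $|\kappa_+|^2-|\kappa_-|^2=4b_1v_1\ne0$. If one of $\kappa_\pm$ vanishes, conjugation by $\prod X_n$ allows us to assume that it is $\kappa_-$. We call this the constrained case, and the case $\kappa_+\kappa_-\neq0$ generic.

*Step 1: tails and length.* Define a space $D_n$ of diagonal operators on the sites $n+1,n+2,\dots$, and a complement $\mathcal T_n$ of $D_{n-1}$ in $\mathrm{Mat}_2\otimes D_n$, as follows. The first factor acts at site $n$.

* Generic case: $D_n=\mathrm{span}(1,Z_{n+1})$. The space $\mathcal T_n$ is spanned by $X_n$, $Y_n$ and $\mathrm{Mat}_2\otimes Z_{n+1}$.
* Constrained case: $D_n=\mathrm{span}(P_-^{\otimes m}:m\ge0)$. The space $\mathcal T_n$ is spanned by $X\otimes P_-^{\otimes m}$ and $Y\otimes P_-^{\otimes m}$ with $m\ge0$, and by $1\otimes P_-^{\otimes m}$ with $m\ge1$.

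Let $F_n$ be the tensor product of the local operators on sites $\le n$ with $D_n$. Then $H_j$ commutes with $F_n$ for $j>n$. Commutation with $H_j$ for $j<n$, or with $H_n-H_n'$, preserves $F_n$. So modulo $F_n$, the action of $\mathcal L$ on $F_n$ is given by
$$\rho=\tfrac1{2i}[H_n',\,\cdot\,]:\ \mathcal T_n\to\mathrm{Mat}_2\otimes\mathcal T_{n+1}.$$

This map is injective. In the generic case, the commutator of $H'_n$ with $|s\rangle\langle s'|\otimes\mathrm{diag}(d_+,d_-)$ is
$$|s\rangle\langle s'|\otimes\big((\kappa_sd_--\kappa_{s'}d_+)\sigma^++(\bar\kappa_sd_+-\bar\kappa_{s'}d_-)\sigma^-\big).$$
For $s\neq s'$ it vanishes only if $d_\pm=0$, because $|\kappa_+|\ne|\kappa_-|$. For $s=s'$ it vanishes only if $d_+=d_-$.

In the constrained case, $H_n'=2v_1P_+\otimes X$. The commutator of $P_+\otimes X$ with $\sum A_m\otimes P_-^{\otimes m}$ is
$$[P_+,A_0]\otimes X+\sum_{m\ge1}(P_+A_m\otimes\sigma^+-A_mP_+\otimes\sigma^-)\otimes P_-^{\otimes(m-1)}.$$
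If this vanishes, every $A_m$ with $m\ge1$ anticommutes with $P_+$ and so is a multiple of $P_-$. Then $A_0$ is diagonal. In both cases the kernel on $\mathrm{Mat}_2\otimes D_n$ is $D_{n-1}$, as required.

The map $\rho$ shortens the diagonal part of a tail by one site. When no diagonal part is left, it acts by $\sigma(a)\mapsto\sigma(u\times a)\otimes v_1X$.

Put $\mathcal A_{n,n}=\mathcal T_n$. For $j<n$, let $\mathcal A_{j,n}$ be spanned by products of a Pauli matrix at $j$, any operator on the sites strictly between $j$ and $n$, and a tail in $\mathcal T_n$. The local operators are the direct sum of these spaces and the constants. We give $\mathcal A_{j,n}$ the *length* $n-j+1$.

Let $\lambda$ act on the first Pauli matrix by $\sigma(a)\mapsto Z\otimes\sigma(a\times v)$. On operators of length at least two, $\lambda$ and $\rho$ commute, and $\mathcal L=\rho-\lambda$ up to terms that do not increase the length. Operators of length one are mapped to length at most two.

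*Step 2: the leading terms.* Let $k$ be the largest length in a charge $Q$, and suppose $k\ge2$. Let $q_j$ be its component in $\mathcal A_{j,j+k-1}$. Then $\rho q_j=\lambda q_{j+1}$, and hence $\rho^Mq_j=\lambda^Mq_{j+M}$.

The left side has the letters $Y\cdots YX$ on all sites beyond the original tail. The right side begins with $ZY^{\otimes(M-1)}$. For large $M$ both are therefore multiples of $ZY\cdots YX$. By injectivity $q_j=c_jZY^{\otimes(k-2)}X$, and $\rho q_j=\lambda q_{j+1}$ shows that $c_j$ is constant. After scaling $Q$,
$$Q=\sum_j\Omega_j+Q',\qquad\Omega_j=\sigma_j(u)\,\sigma_{j+1}(w)\cdots\sigma_{j+k-2}(w)\,\sigma_{j+k-1}(v),$$
where $Q'$ has length less than $k$.

*Step 3: the case $k\ge3$.* The bonds leaving the two ends of $\Omega_j$ give terms that cancel in the sum over $j$. The inner bonds give zero or shorter terms, because $w$ is orthogonal to $u$ and $v$. So the part of $\mathcal LQ=0$ of length $k$ has the form (1.3). Here $r_j$ is the component of $Q'$ in $\mathcal A_{j,j+k-2}$, and $f_j$ is the part of length $k$ of the action of the fields on $\Omega_j$.

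Sum over $-N\le j\le N$ with $N$ large, and look at the site $0$. The letter there is a multiple of $\sigma(w)$ in $\widehat r_{-N}$, in $\widehat r_{N+1}$, and in all terms coming from fields at other sites. The field at $0$ contributes $k$ terms, which agree away from $0$. Their letters at $0$ add up to $\sigma$ of
$$(k-2)\,b\times w+(b\times u)\times v+u\times(b\times v)=(k-1)\,b\times w.$$
This vector is non-zero and orthogonal to $w$, which contradicts (1.3).

*Step 4: the case $k\le2$.* After subtracting a multiple of $H$ and a constant, $Q=\sum t_n$ with $t_n\in\mathcal T_n$. In the generic case each tail lives on a bond, so $Q$ is not higher.

In the constrained case, consider the component of $\mathcal LQ$ in $\mathcal A_{n,n+1}$. It comes from $\rho t_n$ and from $[H_n,t_{n+1}]$, and the latter is diagonal at $n$. The map $\rho$ preserves the splitting into parts diagonal and off-diagonal at $n$. So $t_n$ is diagonal at $n$, that is, a combination of the tails $1\otimes P_-^{\otimes m}$.

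This holds for every $n$, so $[H_n,t_{n+1}]=0$. Now $\rho t_n$ has the factor $P_+$ at site $n$, so its component in $\mathcal A_{n,n+1}$ vanishes only if $\rho t_n=0$. Hence $t_n=0$. ∎

### 4.2 The vectors $u$ and $v$ are parallel

By transformations A and B we may take $H=\sum(Z_nZ_{n+1}+gX_n+hZ_n)$. The next statement is Chiba's theorem [13], which he proved on rings. We include a proof because our charges need not be periodic.

**Proposition 4.2.** If $gh\ne0$, there is no higher charge.

**Proof.** Consider a product of Pauli matrices with first site $n$ and last site $n'$. Its left level is $2n$ if the first letter is $Z$, and $2n-1$ otherwise. Its right level is $2n'$ if the last letter is $Z$, and $2n'+1$ otherwise. Its length is the difference of the two levels. A higher charge has largest length $k\geq4$.

Products of length at most two are mapped by $\mathcal L$ to length at most three. Products of length at least three have distinct ends. On them $\mathcal L=\rho-\lambda$ up to terms that do not increase the length. Here $\rho$ acts on the last letter by
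$$Z\mapsto-gY,\qquad X\mapsto Y\otimes Z,\qquad Y\mapsto-X\otimes Z,$$
and $-\lambda$ is its mirror image on the first letter. These maps are injective and commute.

Let $q_j$ be the component of length $k$ and left level $j$. As in Step 2, $\rho^Mq_j=\lambda^Mq_{j+M}$. It follows that $q_j$ is a non-zero multiple of the product with $X$ on all inner sites and $Y$ or $Z$ at the ends. Moreover $\widehat q=\widehat q_j$ is independent of $j$.

Conjugation by $\prod X_n$ fixes the $q_j$, and it fixes all terms of $H$ except $hZ_n$. The odd part of length $k$ of $\mathcal LQ=0$ is therefore
$$\rho r_j-\lambda r_{j+1}+h\sum_m\varphi_mq_j=0,\qquad\varphi_m=\tfrac1{2i}[Z_m,\,\cdot\,],$$
where $r_j$ is the odd component of length $k-1$ and left level $j$.

Apply (1.3) on a long interval and keep the terms with $Y$ at site $0$. Only the $\varphi_0q_j$ contribute. If $q_j$ has $X$ or $Y$ at $0$, then $\widehat{\varphi_0q_j}=\varphi_0\widehat q$, and otherwise $\varphi_0q_j=0$. So a positive multiple of $h\,\varphi_0\widehat q$ vanishes, which is false. ∎

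### 4.3 The list

Suppose that the chain has a higher charge. If $J$ has rank three, (3.1) and (3.2) say that $J$ commutes with $J^T$ and with $E(b)$. Then either $b=0$ and $J$ is symmetric, or $J$ and $b$ are invariant under rotations about one axis. This axis is $b$ if $b\ne0$, and otherwise it is the axis of $J-J^T$.

If $J$ has rank two, §3 shows that $J$ acts in a plane normal to $b$. If $J$ has rank one, Propositions 4.1 and 4.2 give the same conclusion, or else $u$, $v$ and $b$ are parallel.

So after a global rotation $H$ is the sum over $n$ of one of the following densities, where two-letter products act on the sites $n,n+1$:
$$\begin{aligned}
&\text{(B1)}\quad s_1XX+s_2YY+s_3ZZ,\\
&\text{(B2)}\quad s_1(XX+YY)+D(XY-YX)+s_3ZZ+hZ,\\
&\text{(F)}\quad\ \ s_1XX+s_2YY+D(XY-YX)+hZ.
\end{aligned}\tag{4.1}$$

Conversely, each of these chains has commuting translation-invariant charges of every range.

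* For (F), multiply the Majorana matrix by $\tau^j+\tau^{-j}$, where $\tau$ is the shift. This gives a charge of range $j+2$.
* For (B1) with $s_1s_2s_3\ne0$, see Ref. 18. The other cases of (B1) belong to (F).
* For (B2) with $s_1=D=0$, take products of consecutive $Z$'s.
* For the other cases of (B2), rotating the spin $n$ about $e_3$ by an angle proportional to $n$ removes $D$. The charges of the XXZ chain [18] commute with $\sum Z_n$, so they remain conserved and translation invariant.

**THEOREM 4.3.** For a Hermitian translation-invariant nearest-neighbour spin-1/2 chain with $J\neq0$, the following are equivalent.

(a) It has a higher charge.

(b) It has a translation-invariant charge of range three.

(c) It has mutually commuting translation-invariant charges of every range $k\ge3$.

(d) After a global rotation it is of Baxter type (B1) or (B2), or of Free-Fermion type (F).

## §5. The corresponding solutions of the colored Yang-Baxter equation

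The colored Yang-Baxter equation is
$$\check R_{12}(u,\xi,\eta)\check R_{23}(u+v,\xi,\zeta)\check R_{12}(v,\eta,\zeta)=\check R_{23}(v,\eta,\zeta)\check R_{12}(u+v,\xi,\zeta)\check R_{23}(u,\xi,\eta),\tag{5.1}$$
and a solution of eight-vertex form is
$$\check R=\begin{pmatrix}a_1&0&0&a_7\\0&a_2&a_5&0\\0&a_6&a_3&0\\a_8&0&0&a_4\end{pmatrix}.$$
We allow weights to vanish. A solution is regular if $\check R(0,\xi,\xi)=1$. Its Hamiltonian densities are the derivatives at $u=0$, $\xi=\eta$ along complex directions in the $(u,\xi)$ plane. The solutions used below are known, and we only match them with (4.1).

For (B1), take Baxter's solution [2] or one of its trigonometric or rational limits.

For (B2), let $\check R^0(u)$ be the six-vertex solution whose density is $\sqrt{s_1^2+D^2}\,(XX+YY)+s_3ZZ$ up to a constant. If $s_1=D=0$, this means $\check R^0=e^{us_3ZZ}$. Since $\check R^0$ commutes with $Z\otimes1+1\otimes Z$, the matrix
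$$\check R(u,\xi,\eta)=(e^{-\eta Z}\otimes1)\,\check R^0(u)\,(e^{\xi Z}\otimes1)$$
solves (5.1). Differentiate at $\xi=\eta=i\phi$ in the direction $(1,h)$. For a suitable real $\phi$ the result is (B2).

For (F), put $j=s_1+s_2$ and $g=s_1-s_2$. Define $s(u)$ and $c(u)$ by
$$s'=c\,(1-g^2s^2),\qquad c'=-s\,(j^2-h^2-g^2c^2),\qquad s(0)=0,\quad c(0)=1.$$
Take $a_2=a_3=1$, $a_7=a_8=g\,s\,c$, and
$$\begin{aligned}
a_{1,4}&=\cosh(\xi-\eta)\,c\pm\big(h\cosh(\xi+\eta)+j\sinh(\xi+\eta)\big)s,\\
a_{5,6}&=\big(j\cosh(\xi+\eta)+h\sinh(\xi+\eta)\big)s\pm\sinh(\xi-\eta)\,c.
\end{aligned}$$
If $\mu^2=j^2-h^2\ne0$, then $s=\mathrm{sn}(\mu u)/\mu$ and $c=\mathrm{cd}(\mu u)$, with modulus $g/\mu$. After a shift of the colors, the weights are those of solution (3.8) of Ref. 7, with its color functions equal to $\cosh2\xi$ and $\sinh2\xi$ (see also Refs. 5 and 6). So they solve (5.1), and by continuity they also do so for $\mu=0$.

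Differentiate at $\xi=\eta=0$ in the direction $(1,2iD)$. The derivatives of $a_1,a_4,a_5,a_6,a_7$ are $h,\ -h,\ j+2iD,\ j-2iD,\ g$. The sum of this density along the chain is (F). In particular, the term $D(XY-YX)$ comes from the derivative in the color.

**THEOREM 5.1.** Every Hermitian translation-invariant nearest-neighbour spin-1/2 chain with a higher charge is, up to a global rotation and an additive constant, the Hamiltonian of a regular solution of the colored Yang-Baxter equation of eight-vertex form.
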